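\documentclass[11pt]{article}
\usepackage[total={7in, 8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dmax{\delta_{\max}}
\newcommand\dsum{\delta_{\mathrm{sum}}}

\title{On- and off-diagonal estimates for heat kernels of inhomogeneous partial differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randles and Saloff-Coste found the on-diagonal behavior of the heat kernels $H_P^t$ for a class of symbols $P(\eta,\zeta)=P_1(\eta+Q(\zeta))+P_2(\eta)$ and asked for off-diagonal bounds. We prove their theorem under weaker hypotheses and, for all polynomial data that it covers, extend it to a Gaussian estimate valid at every point and every time. The exponent is the best possible convex one, and we compute it up to constants. The estimate comes from an inequality which holds for every non-negative polynomial symbol with a finite heat kernel. For $P=(\eta+\zeta^2)^2+\eta^4$, the kernel spreads to distances $t^{1/2}$ and $t^{3/8}$ in the two coordinate directions, and $\|H_P^t\|_1\asymp t^{1/8}$ for $t\geq1$. We prove corresponding estimates for convolution powers on $\Z^d$. We also give a necessary and sufficient condition, in every dimension, for the convolution powers of a finitely supported function to be bounded in $\ell^1$.
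\end{abstract}

\noindent{\small\bf 2020 Mathematics Subject Classification:} Primary 35K08, 35K25; Secondary 42B99, 47D06, 65M12.\\

\noindent{\small\bf Keywords:} Heat kernel estimates, inhomogeneous partial differential operators, convolution powers, stability

\section{Introduction}

Let $\Lambda$ be the fourth-order elliptic operator on $\R^2$ whose symbol is
\begin{equation}\label{eq:Model}
P(\xi)=(\eta+\zeta^2)^2+\eta^4,\qquad \xi=(\eta,\zeta).
\end{equation}
For this and any other symbol on $\R^d$, we write the heat kernel and its on-diagonal value as
\begin{equation*}
H_P^t(x)=\frac{1}{(2\pi)^d}\int_{\R^d}e^{-tP(\xi)}e^{-ix\cdot\xi}\,d\xi
\qquad\mbox{and}\qquad \varphi(t)=H_P^t(0).
\end{equation*}
Randles and Saloff-Coste \cite{RSC23} showed that the symbol \eqref{eq:Model} has\footnote{We write $f\asymp g$ if $cg\leq f\leq Cg$. The letters $c$ and $C$ denote positive constants which may change from line to line. Our Fourier transform is $\widehat f(\xi)=\int f(x)e^{ix\cdot\xi}\,dx$, and $m$ is Lebesgue measure.} $\varphi(t)\asymp\min\{t^{-1/2},t^{-5/8}\}$. Away from the origin, the general theory \cite{Da95} gives
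\begin{equation*}
|H_P^t(x)|\leq Ct^{-1/2}\exp\left(-c|x|^{4/3}t^{-1/3}+Ct\right).
\end{equation*}
When $t$ is large and $|x|$ is much smaller than $t$, this is worse than the trivial bound $|H_P^t(x)|\leq\varphi(t)$. Finding a useful replacement is posed as a problem in the abstract and in Section 6.2 of \cite{RSC23}. We shall prove that, for all $t>0$ and $x=(y,z)\in\R^2$,
\begin{equation}\label{eq:ModelBound}
|H_P^t(x)|\leq C\min\{t^{-1/2},t^{-5/8}\}\times
\begin{cases}
\exp\left(-c\,\dfrac{y^2}{t}-c\left|\dfrac{z}{t^{3/8}}\right|^{8/5}\right) & |x|\leq t\\[3mm]
\exp\left(-c\left|\dfrac{x}{t^{1/4}}\right|^{4/3}\right) & |x|>t,
\end{cases}
\end{equation}
and that the exponents are optimal.

The scale $t^{3/8}$ is invisible on the diagonal. For large $t$, the function $e^{-tP}$ is concentrated within distance $t^{-1/2}$ of the arc $\eta=-\zeta^2$, $|\zeta|\leq t^{-1/8}$. The proof in \cite{RSC23} straightens this arc, which gives $5/8=1/2+1/8$ and would suggest the scale $t^{1/8}$ for $z$. Decay in $x$, however, is governed by the translations which nearly preserve the thickened arc, and in the $\zeta$ direction these have size $t^{-3/8}$. The discrepancy has a further consequence. We shall see that
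\begin{equation*}
\|e^{-t\Lambda}\|_{1\to1}=\|H_P^t\|_1\asymp t^{1/8}
\end{equation*}
for $t\geq1$, so the semigroup is not uniformly bounded on $L^1(\R^2)$.

The main theorem of \cite{RSC23}, Theorem 3.1 there, concerns symbols
\begin{equation}\label{eq:Class}
P(\xi)=P_1(\eta+Q(\zeta))+P_2(\eta),\qquad \xi=(\eta,\zeta)\in\R^a\times\R^b=\R^d,
\end{equation}
where $P_1$, $P_2$ and $Q$ are homogeneous in a compatible way (Definition \ref{def:Admissible}). It states that $\varphi(t)\asymp t^{-\mu_0}$ for $t\leq 1$ and $\varphi(t)\asymp t^{-\mu_\infty}$ for $t\geq1$, with explicit exponents. We improve it in two directions. On the diagonal, Theorem \ref{thm:On} estimates $\varphi$ with no compatibility assumption, and it obtains the two power laws without commuting dilations or smoothness of $Q$. Off the diagonal, Theorem \ref{thm:General} shows that every polynomial $P\geq0$ with $P(0)=0$ and finite $\varphi$ satisfies
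\begin{equation*}
|H_P^t(x)|\leq\varphi(\epsilon t)\exp\left(-(1-\epsilon)\,t\,k^\#(x/t)\right)
\end{equation*}
for $0<\epsilon<1$, where $k^\#$ is the Legendre-Fenchel transform of $k(\nu)=-\inf_\xi\Re P(\xi+i\nu)$. Our main result, Theorem \ref{thm:Main}, determines $k^\#$ up to constants whenever $P_1$, $P_2$ and $Q$ are polynomials satisfying the hypotheses of \cite{RSC23}. It gives the analogue of \eqref{eq:ModelBound} for all of these symbols and decides which of their semigroups are bounded on $L^1$.

Shifting the contour of integration is a classical device, and the function $k$ was studied for homogeneous $P$ by Gindikin and Fedoryuk \cite{GF73}. Sharp constants in Gaussian bounds were found by Barbatis and Davies \cite{BD96} and recently, for symbols which are not strongly convex, by Barbatis and Karafylis \cite{BK26}. These constants come from the principal symbol, and lower-order terms cost a factor $e^{Ct}$. The large-time results of \cite{Da95a,DtER99} use a coercive homogeneous term of lowest order, and the all-time bounds of \cite{RSC17} assume homogeneity. Neither is available for \eqref{eq:Model}. We replace homogeneity by Harnack's inequality on complex lines. For second-order operators, Coulhon and Sikora \cite{CS08} passed from on-diagonal to off-diagonal bounds by a related argument in complex time.

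Section \ref{sec:Conv} treats convolution powers on $\Z^d$. Theorem \ref{thm:Conv} adds Gaussian bounds and $\ell^1$ estimates to the local limit theorem of \cite{RSC23}. It is an inhomogeneous counterpart of the Gaussian bounds of \cite{RSC17} and of Alves, Randles and Valdovinos \cite{ARV26}. Theorem \ref{thm:Stability} characterizes the functions whose convolution powers are bounded in $\ell^1$. For $d=1$ this is a theorem of Thom\'ee \cite{Th65}. In higher dimensions, a sufficient condition is proved in \cite{RSC17} and necessary conditions in \cite{Sch70}; we know of no earlier characterization.

\section{Homogeneous Functions and the Rate Function}\label{sec:Hom}

A continuous function $P:\R^a\to[0,\infty)$ is \textit{positive homogeneous} if it vanishes only at $0$ and there is a matrix $E$ such that $P(t^E\xi)=tP(\xi)$ for $t>0$ and $t^E\to0$ as $t\to0$. The set of these matrices is $\Exp(P)$. We use the following facts from \cite{BR22} and \cite[Section 2]{RSC23}. The sublevel sets of $P$ are bounded, the order $\mu_P=\tr E$ does not depend on $E\in\Exp(P)$, and $\int e^{-tP}\,d\xi$ is a finite positive multiple of $t^{-\mu_P}$. Writing $\xi=r^E\xi_0$ with $P(\xi_0)=1$ shows that, for $|\xi|\geq1$, $P$ lies between constant multiples of two positive powers of $|\xi|$. Scaling to the compact set $P(\xi)+P(\xi')=1$ gives a constant $K\geq 1$ for which
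\begin{equation}\label{eq:Triangle}
P(\pm\xi\pm\xi')\leq K(P(\xi)+P(\xi')).
\end{equation}
The next definition records the hypotheses of \cite[Theorem 3.1]{RSC23}.

\begin{definition}\label{def:Admissible}
A symbol \eqref{eq:Class} is admissible if $P_1$ and $P_2$ are positive homogeneous, $Q$ is a $C^1$ map which vanishes only at $0$ and has $|Q(\zeta)|\to\infty$ as $|\zeta|\to\infty$, and there are $E_l\in\Exp(P_l)$ and matrices $F_l$ such that:
\begin{enumerate}
\item $Q(t^{F_l}\zeta)=t^{E_l}Q(\zeta)$ for $l=1,2$;
\item $E_1E_2=E_2E_1$ and $\sup_{0<t\leq1}\|t^{E_1-E_2}\|<\infty$.
\end{enumerate}
\end{definition}

For an admissible symbol, $P_1\circ Q$ and $P_2\circ(-Q)$ are positive homogeneous with exponents $F_1$ and $F_2$.

Now let $P$ be any real polynomial on $\R^d$ with $P\geq0$ and $P(0)=0$. For $\nu,x\in\R^d$, put
\begin{equation*}
k(\nu)=\sup_{\xi\in\R^d}\left(-\Re P(\xi+i\nu)\right)\qquad\mbox{and}\qquad k^\#(x)=\sup_{\nu\in\R^d}\left(x\cdot\nu-k(\nu)\right).
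\end{equation*}
The value $+\infty$ is allowed. We call $k^\#$ the \textit{rate function} of $P$.

\begin{lemma}\label{lem:Harnack}
The function $k$ is even, convex and non-negative, and $k(0)=0$. If $k(\nu)<\infty$, then for all $\xi\in\R^d$, $0\leq\theta<1$ and $-1\leq s\leq1$,
\begin{align}
\Re P(\xi\pm i\theta\nu)&\geq(1-\theta)P(\xi)-\theta k(\nu),\label{eq:Vertical}\\
P(\xi+s\nu/2)&\leq3(P(\xi)+k(\nu)),\label{eq:Horizontal}\\
|\nu\cdot\nabla P(\xi)|&\leq2(P(\xi)+k(\nu)).\label{eq:Gradient}
\end{align}
Conversely, there is $c_0>0$, depending only on $\deg P$, such that $k(c_0\nu)\leq\lambda$ whenever $\lambda>0$ and $|\nu\cdot\nabla P|\leq P+\lambda$ on $\R^d$.
\end{lemma}

\begin{proof}
Since $P$ is real and $\inf P=0$, $k$ is even and $k(0)=0$. If $k(\nu_0)$ and $k(\nu_1)$ are finite, then
\begin{equation*}
w\mapsto-\Re P(\xi+i\nu_0+w(\nu_1-\nu_0))-(1-\Im w)k(\nu_0)-(\Im w)k(\nu_1)
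\end{equation*}
is a harmonic polynomial which is non-positive on the boundary of the strip $0\leq\Im w\leq1$. By the Phragm\'en-Lindel\"of theorem it is non-positive inside. Hence $k$ is convex. It follows that $0\leq k(\tau\nu)\leq k(\nu)$ for $-1\leq\tau\leq1$.

Consequently, $h(w)=\Re P(\xi+w\nu)+k(\nu)$ is harmonic and non-negative on the closed unit disk. The Harnack estimates $h(s/2)\leq3h(0)$ and $|\nabla h(0)|\leq2h(0)$ give \eqref{eq:Horizontal} and \eqref{eq:Gradient}. Since $h(\overline w)=h(w)$, we may average the Poisson kernels at $i\theta$ and $-i\theta$ to get
\begin{equation*}
h(\pm i\theta)=\frac1{2\pi}\int_0^{2\pi}\frac{(1-\theta^2)(1+\theta^2)}{(1+\theta^2)^2-4\theta^2\sin^2\tau}\,h(e^{i\tau})\,d\tau\geq\frac{1-\theta^2}{1+\theta^2}\,h(0)\geq(1-\theta)h(0).
\end{equation*}
This is \eqref{eq:Vertical}.

For the converse, $p(s)=P(\xi+s\nu)+\lambda$ satisfies $|p'|\leq p$ on $\R$, so $0<p\leq e\,p(0)$ on $[-1,1]$. The coefficients of $p$ are therefore at most $Cp(0)$ in modulus, with $C$ depending only on $\deg P$. For small $c_0$ we get $|p(ic_0)-p(0)|\leq p(0)$, and hence $\Re p(ic_0)\geq0$.
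\end{proof}

\section{On-Diagonal Asymptotics}

\begin{theorem}\label{thm:On}
Let $P_1$ and $P_2$ be positive homogeneous on $\R^a$, let $Q:\R^b\to\R^a$ be a Borel map, and define $P$ by \eqref{eq:Class}. With $B_l(s)=\{P_l<s\}$, put
\begin{equation*}
W(s)=m\big(B_1(s)\cap B_2(s)\big)\,m\big(Q^{-1}(B_1(s)-B_2(s))\big)\quad\mbox{and}\quad\Psi(t)=\frac1{(2\pi)^d}\int_0^\infty e^{-s}W(s/t)\,ds.
\end{equation*}
\begin{enumerate}
\item There is $C$, depending only on $P_1$ and $P_2$, such that $\Psi(Ct)\leq\varphi(t)\leq\Psi(t/C)$ for all $t>0$.
\item Suppose that $P_2=O(P_1)$ at $0$ and that $P_2\circ(-Q)$ is positive homogeneous. Then $\varphi(t)\asymp t^{-\mu_\infty}$ for $t\geq1$, where $\mu_\infty=\mu_{P_1}+\mu_{P_2\circ(-Q)}$. If $P_2=o(P_1)$ at $0$, then $t^{\mu_\infty}\varphi(t)\to H^1_{P_\infty}(0)$ as $t\to\infty$, where $P_\infty(\eta,\zeta)=P_1(\eta)+P_2(-Q(\zeta))$.
\item Suppose that $P_1=O(P_2)$ at infinity and that $P_1\circ Q$ is positive homogeneous. Then $\varphi(t)\asymp t^{-\mu_0}$ for $t\leq1$, where $\mu_0=\mu_{P_2}+\mu_{P_1\circ Q}$. If $P_1=o(P_2)$ at infinity, then $t^{\mu_0}\varphi(t)\to H^1_{P_0}(0)$ as $t\to0$, where $P_0(\eta,\zeta)=P_1(Q(\zeta))+P_2(\eta)$.
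\end{enumerate}
\end{theorem}

\begin{remark}
Admissible symbols satisfy the first hypotheses of Items 2 and 3. Indeed, $P_2(t^{E_1}\eta)=tP_2(t^{E_1-E_2}\eta)\leq Ct$ when $P_1(\eta)=1$ and $t\leq1$. Likewise, $P_1(t^{E_2}\eta)\leq Ct$ when $P_2(\eta)=1$ and $t\geq1$. These bounds become $o(t)$ if $t^{E_1-E_2}\to0$ as $t\to0$. Thus Theorem \ref{thm:On} contains Theorems 3.1 and 3.4 of \cite{RSC23}. For polynomial symbols, resolution of singularities shows that $\varphi$ behaves for large $t$ like some power times a power of a logarithm \cite{AGV88}. The theorem above needs no such regularity.
\end{remark}

\begin{example}
Let $Q(\zeta)=(\zeta_1,\zeta_2,\zeta_1\zeta_2)$, $P_1(\eta)=\eta_1^6+\eta_2^{12}+\eta_3^4$ and $P_2(\eta)=\eta_1^{12}+\eta_2^6+\eta_3^4$. Every requirement of Definition \ref{def:Admissible} holds except the bound on $t^{E_1-E_2}$. For $s\leq1$, the set $B_1(s)\cap B_2(s)$ is comparable to a box with sides $s^{1/6},s^{1/6},s^{1/4}$, and $B_1(s)-B_2(s)$ to a box with sides $s^{1/12},s^{1/12},s^{1/4}$. For $s\geq1$ the two boxes change places. In both cases the preimage of the larger box has area comparable to $s^{1/4}(1+|\log s|)$. Item 1 gives
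\begin{equation*}
\varphi(t)\asymp(1+|\log t|)\min\{t^{-2/3},t^{-5/6}\}.
\end{equation*}
So some comparison between $P_1$ and $P_2$ is needed for a pure power law.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:On}]
Let $K$ satisfy \eqref{eq:Triangle} for both $P_1$ and $P_2$. Put $V(s)=m(\{P<s\})$ and $B(s)=B_1(s)\cap B_2(s)$. If $P(\eta,\zeta)<s$, then $Q(\zeta)\in B_1(s)-B_2(s)$, and any two such $\eta$ with the same $\zeta$ differ by an element of $B(2Ks)$. Hence $V(s)\leq W(2Ks)$. Conversely, if $Q(\zeta)=u_0-\eta_0$ with $u_0\in B_1(s)$ and $\eta_0\in B_2(s)$, then $P(\eta,\zeta)<4Ks$ for all $\eta\in\eta_0+B(s)$. Hence $W(s)\leq V(4Ks)$. Item 1 follows because $(2\pi)^d\varphi(t)=\int_0^\infty e^{-s}V(s/t)\,ds$.

In Item 2, the growth bounds of Section \ref{sec:Hom} show that $W$ grows at most polynomially, so $\varphi$ is finite. As in \cite{RSC23}, substitute $u=\eta+Q(\zeta)$. By Fubini's theorem, this replaces $P$ by $\widetilde P(u,\zeta)=P_1(u)+P_2(u-Q(\zeta))$ without changing $\varphi$. On $U=\{(u,\zeta):P_1(u)\leq1\}$ we have $P_2(u)\leq CP_1(u)$, so \eqref{eq:Triangle} gives $\widetilde P\asymp P_\infty$ there. Off $U$ both functions exceed $1$, and the corresponding integrals are exponentially small as $t\to\infty$. Since $P_\infty$ is positive homogeneous of order $\mu_\infty$, we obtain $\varphi(t)\asymp t^{-\mu_\infty}$ for $t\geq 1$.

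For the limit, take $E_l\in\Exp(P_l)$ and $F\in\Exp(P_2\circ(-Q))$, and write
\begin{equation*}
t\widetilde P(t^{-E_1}u,t^{-F}\zeta)=P_1(u)+P_2\big(t^{E_2}t^{-E_1}u-t^{E_2}Q(t^{-F}\zeta)\big).
\end{equation*}
The vector $t^{E_2}t^{-E_1}u$ tends to $0$, since $P_2$ takes there the value $tP_2(t^{-E_1}u)=o(1)P_1(u)$. The vector $-t^{E_2}Q(t^{-F}\zeta)$ stays on the compact level set $P_2=P_2(-Q(\zeta))$. So the right side tends to $P_\infty(u,\zeta)$. On the dilate of $U$ it is at least $cP_\infty$, and dominated convergence applies.

In Item 3 we have $P_1\leq C(1+P_2)$, so \eqref{eq:Triangle} gives $1+P\asymp1+P_0$ on $\R^d$. This proves the estimate for $t\leq1$. If $P_1=o(P_2)$ at infinity and $F\in\Exp(P_1\circ Q)$, the preceding argument shows that $tP(t^{-E_2}\eta,t^{-F}\zeta)\to P_0(\eta,\zeta)$ as $t\to0$. These functions are at least $cP_0-C$, and dominated convergence applies again.
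\end{proof}

\section{Off-Diagonal Estimates}

We begin with the general result.

\begin{theorem}\label{thm:General}
Let $P$ be a real polynomial on $\R^d$ with $P\geq0$, $P(0)=0$ and $\varphi(t)<\infty$ for all $t>0$.
\begin{enumerate}
\item For all $t>0$, $x\in\R^d$ and $0<\epsilon<1$,
\begin{equation}\label{eq:General}
|H_P^t(x)|\leq\varphi(\epsilon t)\exp\left(-(1-\epsilon)\,t\,k^\#(x/t)\right).
\end{equation}
\item Suppose that $k$ is finite everywhere. Let $J:\R^d\to\R$ be convex, and suppose that $|H_P^t(x)|\leq A(t)e^{-tJ(x/t)}$ for all $x$ and all large $t$, where $\log A(t)=o(t)$. Then $J\leq k^\#$.
\end{enumerate}
\end{theorem}

Now let $P$ be admissible, with $P_1$, $P_2$ and $Q$ polynomial. Write $Q(\zeta)=L\zeta+N(\zeta)$, where $L=Q'(0)$ is the Jacobian matrix at $0$. By Lemma \ref{lem:Normal}, after linear changes of $\eta$ and of $\zeta$ we may assume that
\begin{equation*}
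E_l=\diag(e_{l,1},\dots,e_{l,a}),\qquad F_l=\diag(f_{l,1},\dots,f_{l,b}),\qquad D:=E_1-E_2=\diag(D_1,\dots,D_a),
\end{equation*}
with all $D_i\geq0$. We may assume further that the numbers
\begin{equation*}
\delta_j=\max\big(\{0\}\cup\{D_i:\partial_jN_i\not\equiv0\}\big),\qquad j=1,\dots,b,
\end{equation*}
satisfy, for every $\delta\geq0$,
\begin{equation}\label{eq:Adapted}
\{\beta\in\R^b:\beta\cdot\nabla N_i\equiv0\mbox{ whenever }D_i>\delta\}=\{\beta\in\R^b:\beta_j=0\mbox{ whenever }\delta_j>\delta\}.
\end{equation}
We say that $Q$ is \textit{separated} if each $Q_i$ depends on only one coordinate of $\zeta$. In that case, which includes $b=1$, \eqref{eq:Adapted} is automatic. Set
\begin{equation*}
g_j=f_{2,j}+\delta_j,\qquad\dmax=\max_j\delta_j,\qquad\dsum=\sum_j\delta_j.
\end{equation*}
Restricting $P_l$ and $P_l\circ Q$ to the coordinate axes shows that $1/e_{l,i}$ and $1/f_{l,j}$ are positive even integers. If $\partial_jN_i\not\equiv0$, then $Q_i$ contains a monomial divisible by $\zeta_j$, so $f_{2,j}\leq e_{2,i}$ and $f_{2,j}+D_i\leq e_{1,i}$. Thus all of $e_{l,i}$, $f_{l,j}$ and $g_j$ lie in $(0,1/2]$. For $x=(y,z)\in\R^a\times\R^b$, define
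\begin{equation*}
\rho(x)=\begin{cases}
\displaystyle\sum_i|y_i|^{1/(1-e_{1,i})}+\sum_j|(z-L^\top y)_j|^{1/(1-g_j)}&|x|\leq1\\[3mm]
\displaystyle\sum_i|y_i|^{1/(1-e_{2,i})}+\sum_j|z_j|^{1/(1-f_{1,j})}&|x|>1.
\end{cases}
\end{equation*}

\begin{theorem}\label{thm:Main}
Let $P$ be admissible with $P_1$, $P_2$ and $Q$ polynomial, and put $\mu=\max\{\mu_0,\mu_\infty\}$. In the coordinates above, the following hold.
\begin{enumerate}
\item The function $k$ is finite everywhere and $k^\#\asymp\rho$ on $\R^d$.
\item For all $t>0$ and $x\in\R^d$,
\begin{equation*}
|H_P^t(x)|\leq C\varphi(t)\left(1+tk^\#(x/t)\right)^\mu e^{-tk^\#(x/t)}\leq C'\varphi(t)\,e^{-ct\rho(x/t)},
\end{equation*}
where $\varphi(t)\asymp t^{-\mu_0}$ for $t\leq1$ and $\varphi(t)\asymp t^{-\mu_\infty}$ for $t\geq1$. The first inequality fails if $k^\#$ is replaced in the exponential by a finite convex function which exceeds it at some point.
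\item For $t\geq1$,
\begin{equation*}
ct^{\dmax/2}\leq\|H_P^t\|_1\leq Ct^{\dsum/2}.
\end{equation*}
If $Q$ is separated, then $\|H_P^t\|_1\asymp t^{\dsum/2}$ for $t\geq1$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Item 3, $\sup_{t\geq1}\|H_P^t\|_1$ is finite if and only if $(E_1-E_2)Q$ is linear.
\end{remark}

\begin{example}
Let $P=(\eta+\zeta^p)^q+\eta^l$, where $p\geq2$ and $q\leq l$ are even. Here $L=0$, $\delta_1=1/q-1/l$ and $g_1=1/(lp)+1/q-1/l$. For $t\geq1$ and $|x|\leq t$, the theorem gives
\begin{equation*}
|H_P^t(y,z)|\leq\frac{C}{t^{1/q+1/(lp)}}\exp\left(-c\left|\frac{y}{t^{1/q}}\right|^{q/(q-1)}-c\left|\frac{z}{t^{g_1}}\right|^{1/(1-g_1)}\right),
\end{equation*}
and $\|H_P^t\|_1\asymp t^{(1/q-1/l)/2}$. The same formulas hold for odd $p\geq3$. The case $p=q=2$, $l=4$ has $g_1=3/8$ and yields the statements made in the introduction.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:General}]
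Let $\theta=1-\epsilon$ and fix $\nu\neq0$ with $k(\nu)<\infty$. For $\xi\perp\nu$, consider the entire function $w\mapsto\exp(-tP(\xi+w\nu)-ix\cdot(\xi+w\nu))$. By \eqref{eq:Vertical}, its modulus on the strip $-\theta\leq\Im w\leq0$ is at most $C\exp(-\epsilon tP(\xi+(\Re w)\nu))$. Because $\varphi$ is finite, the polynomial $s\mapsto P(\xi+s\nu)$ is non-constant for almost every $\xi\perp\nu$, and so it tends to $+\infty$ as $s\to\pm\infty$. The theorems of Cauchy and Fubini now give
\begin{equation}\label{eq:Shift}
e^{\theta x\cdot\nu}H_P^t(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{-tP(\xi-i\theta\nu)}e^{-ix\cdot\xi}\,d\xi.
\end{equation}
Applying \eqref{eq:Vertical} once more, we get $|H_P^t(x)|\leq\varphi(\epsilon t)\exp(-\theta(x\cdot\nu-tk(\nu)))$. This also holds for $\nu=0$, and optimizing over $\nu$ proves Item 1.

In Item 2, $k$ is finite and convex, hence locally bounded, and so $k^\#(v)/|v|\to\infty$ as $|v|\to\infty$. Fix $v\in\R^d$ and let $\nu$ be a subgradient of $J$ at $v$. Then, for all $x$,
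\begin{equation*}
e^{x\cdot\nu}|H_P^t(x)|\leq A(t)e^{t(v\cdot\nu-J(v))}.
\end{equation*}
By Item 1 there is $R>0$ such that the left side is at most $\varphi(t/2)e^{-|x|}$ for $|x|\geq Rt$. Formula \eqref{eq:Shift} holds with $\nu$ in place of $\theta\nu$, since $k(2\nu)<\infty$. By Fourier inversion,
\begin{equation*}
e^{tk(\nu)}=\sup_\xi|e^{-tP(\xi-i\nu)}|\leq\int_{\R^d}e^{x\cdot\nu}|H_P^t(x)|\,dx\leq Ct^dA(t)e^{t(v\cdot\nu-J(v))}+o(1)
\end{equation*}
as $t\to\infty$. Since $k(\nu)\geq0$, it follows that $J(v)\leq v\cdot\nu-k(\nu)\leq k^\#(v)$.
\end{proof}

The proof of Theorem \ref{thm:Main} uses two lemmas. For $s>0$ and $\nu=(\alpha,\beta)\in\R^a\times\R^b$, define the norm
\begin{equation*}
\|\nu\|_s=\begin{cases}
\sum_is^{-e_{1,i}}|(\alpha+L\beta)_i|+\sum_js^{-g_j}|\beta_j|&s\leq1\\[1mm]
\sum_is^{-e_{2,i}}|\alpha_i|+\sum_js^{-f_{1,j}}|\beta_j|&s>1.
\end{cases}
\end{equation*}
Note that $\|\nu\|_{s'}\leq C\|\nu\|_s$ whenever $s'\geq s$. The first lemma is proved in Appendix \ref{sec:Technical}.

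\begin{lemma}\label{lem:Norm}
Uniformly for $s>0$ and $\nu\in\R^d$, we have $s^{-1}\sup_{P(\xi)\leq s}|\nu\cdot\nabla P(\xi)|\asymp\|\nu\|_s$.
\end{lemma}

For the second, put $T_t(u,\zeta)=(t^{-E_1}u-Q(t^{-F_2}\zeta),t^{-F_2}\zeta)$ and $\Pi=\lim_{t\to\infty}t^{-D}$. As $t\to\infty$,
\begin{equation}\label{eq:Rescaled}
tP(T_t(u,\zeta))=P_1(u)+P_2(t^{-D}u-Q(\zeta))\longrightarrow p(u,\zeta):=P_1(u)+P_2(\Pi u-Q(\zeta)).
\end{equation}

\begin{lemma}\label{lem:Test}
Let $\sigma_t$ be finite complex measures on $\R^d$, indexed by real or integer $t\geq1$. Suppose that $|\widehat\sigma_t|\leq1$ and $\widehat\sigma_t\circ T_t\to e^{-p}$ pointwise. Then the total variation satisfies $\|\sigma_t\|\geq ct^{\dmax/2}$ for large $t$. If $Q$ is separated, then $\|\sigma_t\|\geq ct^{\dsum/2}$ for large $t$.
\end{lemma}

\begin{proof}
Since $\widehat\sigma_t(0)\to1$, we may assume that $\delta:=\dmax>0$. This is the largest $D_i$ for which $Q_i$ is non-linear. So, for some $\beta\in\R^b$, the polynomial $\sum_{D_i=\delta}y_i(\beta\cdot\nabla)^2Q_i(\zeta)$ is non-zero. The function $A(y,\zeta)=\int e^{-p(u,\zeta)}e^{-iy\cdot u}\,du$ is continuous, and $A(0,0)>0$. We can therefore choose closed boxes $Y\subseteq\R^a$ and $Z\subseteq\R^b$, with non-empty interiors, such that on $Y\times Z$ the polynomial has no zero and $\Re A>0$. For large $t$ we then have
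\begin{equation*}
|(\beta\cdot\nabla_\zeta)^2(y\cdot t^DQ(\zeta))|\geq ct^\delta\qquad\mbox{on }Y\times Z.
\end{equation*}
Take non-zero, non-negative smooth functions $\widehat\omega$ and $\chi$ supported in $Y$ and $Z$. By dominated convergence,
\begin{equation}\label{eq:Pairing}
\iint\widehat\sigma_t(T_t(u,\zeta))\,\omega(u)\chi(\zeta)\,du\,d\zeta\longrightarrow\frac1{(2\pi)^a}\iint A(y,\zeta)\,\widehat\omega(y)\chi(\zeta)\,dy\,d\zeta\neq0.
\end{equation}
The left side is the integral against $\sigma_t(dy',dz')$ of
\begin{equation}\label{eq:Oscillatory}
\widehat\omega(y)\int e^{i(z\cdot\zeta-y\cdot t^DQ(\zeta))}\chi(\zeta)\,d\zeta,\qquad\mbox{where }y=t^{-E_1}y',\ z=t^{-F_2}z'.
\end{equation}
Van der Corput's lemma \cite[Chapter VIII]{St93} says that $|\int e^{i\Phi}\psi\,ds|\leq C\lambda^{-1/2}\|\psi'\|_1$ if $\psi$ is supported in an interval on which $|\Phi''|\geq\lambda$. Applied on the lines parallel to $\beta$, it bounds \eqref{eq:Oscillatory} by $Ct^{-\delta/2}$, uniformly in $y$ and $z$. The first claim follows from \eqref{eq:Pairing}.

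If $Q$ is separated, choose $Y\times Z$ to avoid the zeros of $\sum_{D_i=\delta_j}y_i\partial_j^2Q_i$ for each $j$ with $\delta_j>0$. Take $\chi$ to be a product of functions of one variable. The integral in \eqref{eq:Oscillatory} then factors, and its $j$th factor is $O(t^{-\delta_j/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We first find constants $c_1$ and $C_1$ such that, for all $s>0$,
\begin{equation}\label{eq:Sandwich}
\{\nu:\|\nu\|_s\leq c_1\}\subseteq\{\nu:k(\nu)\leq s\}\subseteq\{\nu:\|\nu\|_s\leq C_1\}.
\end{equation}
The second inclusion follows from \eqref{eq:Gradient} and Lemma \ref{lem:Norm}. For the first, apply Lemma \ref{lem:Norm} at the level $P(\xi)+s$ to get $|\nu\cdot\nabla P(\xi)|\leq C(P(\xi)+s)\|\nu\|_s$. Then use the last part of Lemma \ref{lem:Harnack}. Since $\|\nu\|_s\to0$ as $s\to\infty$, $k$ is finite everywhere.

Because $x\cdot\nu=y\cdot(\alpha+L\beta)+(z-L^\top y)\cdot\beta$, the norm dual to $\|\cdot\|_s$ is
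\begin{equation*}
\|x\|_s^*=\begin{cases}
\max_{i,j}\{s^{e_{1,i}}|y_i|,\ s^{g_j}|(z-L^\top y)_j|\}&s\leq1\\[1mm]
\max_{i,j}\{s^{e_{2,i}}|y_i|,\ s^{f_{1,j}}|z_j|\}&s>1.
\end{cases}
\end{equation*}
From \eqref{eq:Sandwich} we obtain
\begin{equation*}
\sup_{s>0}\left(c_1\|x\|_s^*-s\right)\leq k^\#(x)\leq\sup_{s>0}\left(C_1\|x\|_s^*-s\right).
\end{equation*}
For $0<w<1$ and $r>0$, the maximum of $rs^w-s$ over $s>0$ is a constant multiple of $r^{1/(1-w)}$, attained at $s=(wr)^{1/(1-w)}$. If $|x|$ is small, the range $s>1$ contributes nothing and the maximizers lie in $s\leq1$. So $k^\#(x)\asymp\rho(x)$. If $|x|$ is large, the range $s\leq1$ contributes at most $C|x|\leq C\rho(x)$, and the maximizer for the largest term of $\rho(x)$ lies in $s>1$. Again $k^\#(x)\asymp\rho(x)$. For $|x|$ in a compact subset of $(0,\infty)$, both functions lie between positive constants. This proves Item 1.

Theorem \ref{thm:On} gives the stated bounds on $\varphi$, and they imply $\varphi(\epsilon t)\leq C\epsilon^{-\mu}\varphi(t)$ for $0<\epsilon<1$. Taking $\epsilon=(2+tk^\#(x/t))^{-1}$ in \eqref{eq:General} proves the first inequality of Item 2, and Item 1 gives the second. Suppose that the first held with a convex $J$ in the exponential. On $|x|\leq Rt$ its prefactor is at most a power of $t$. The proof of Item 2 of Theorem \ref{thm:General} uses the assumed bound only on this set, so $J\leq k^\#$.

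For Item 3, let $t\geq1$ and $\|\nu\|_{1/t}\leq c_1/2$, so that $tk(2\nu)\leq1$. Plancherel's theorem, \eqref{eq:Shift} and \eqref{eq:Vertical} give
\begin{equation*}
\int e^{2x\cdot\nu}|H_P^t(x)|^2\,dx=\frac1{(2\pi)^d}\int e^{-2t\Re P(\xi-i\nu)}\,d\xi\leq e^{tk(2\nu)}\varphi(t)\leq Ct^{-\mu_\infty}.
\end{equation*}
These $\nu$ form a polytope with $2d$ vertices. Summing over the vertices gives $\int e^{c_1\|x\|^*_{1/t}}|H_P^t|^2\,dx\leq Ct^{-\mu_\infty}$. Also,
\begin{equation*}
\int e^{-c_1\|x\|^*_{1/t}}\,dx=Ct^{\sum_ie_{1,i}+\sum_jg_j}=Ct^{\mu_\infty+\dsum}.
\end{equation*}
The Cauchy-Schwarz inequality yields the upper bound. The lower bounds follow from Lemma \ref{lem:Test} with $\sigma_t=H_P^t\,dx$, together with $\|H_P^t\|_1\geq e^{-tP(0)}=1$.
\end{proof}

\section{An application to convolution powers and their stability}\label{sec:Conv}

Let $\phi:\Z^d\to\mathbb{C}$ be finitely supported, with convolution powers $\phi^{(n)}$ and Fourier transform $\widehat\phi(\xi)=\sum_x\phi(x)e^{ix\cdot\xi}$. We assume that $\max|\widehat\phi|=1$, and we let $\Omega$ be the subset of the torus $\mathbb{T}^d$ on which $|\widehat\phi|=1$. For $\xi_0\in\Omega$ and $\xi$ near $0$,
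\begin{equation}\label{eq:Expansion}
\log\left(\frac{\widehat\phi(\xi_0+\xi)}{\widehat\phi(\xi_0)}\right)=iv\cdot\xi-G(\xi),
\end{equation}
where $v\in\R^d$ and $G$ is analytic, vanishes to second order at $0$, and has $\Re G\geq0$ for real $\xi$. Our first result is set in the framework of \cite[Theorem 5.1]{RSC23}.

\begin{theorem}\label{thm:Conv}
Suppose that $\Omega=\{\xi_0\}$ and $G=P-R$, where $P$ is as in Theorem \ref{thm:Main} and $R(\xi)=o(P(\xi))$ as $\xi\to0$. Then, for $n\geq1$ and $x\in\Z^d$,
\begin{equation*}
|\phi^{(n)}(x)|\leq\frac{C}{n^{\mu_\infty}}\exp\left(-cn\,k^\#\!\left(\frac{x-nv}{n}\right)\right)\qquad\mbox{and}\qquad cn^{\dmax/2}\leq\|\phi^{(n)}\|_1\leq Cn^{\dsum/2}.
\end{equation*}
If $Q$ is separated, then $\|\phi^{(n)}\|_1\asymp n^{\dsum/2}$.
\end{theorem}

In particular, $\|\phi^{(n)}\|_1\asymp n^{1/8}$ when $P$ is a positive multiple of \eqref{eq:Model}.

\begin{proof}
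We claim that there are $r,c>0$ such that
\begin{equation}\label{eq:DiscreteKey}
|\widehat\phi(\xi_0+\xi-i\nu)|e^{-v\cdot\nu}\leq e^{-cP(\xi)+k(2\nu)}\qquad\mbox{for }\xi\in[-\pi,\pi]^d,\ |\nu|\leq r.
\end{equation}
The polynomial $P$ vanishes only at $0$, so \L ojasiewicz's inequality \cite{Lo65} gives an integer $M$ with $P(\xi)\geq c|\xi|^M$ near $0$. The Taylor polynomial $R_M$ of $R$ of degree $M$ is then $o(P)$ as well. Put $S=P(\xi)+k(2\nu)$. By \eqref{eq:Horizontal}, $P(\xi+s\nu)\leq3S$ for $|s|\leq1$ and $P(\nu)\leq3k(2\nu)$. So, as $(\xi,\nu)\to0$, we have $|\xi|^M+|\nu|^M=O(S)$ and
\begin{equation*}
|R(\xi-i\nu)|\leq C\max_{-1\leq s\leq1}|R_M(\xi+s\nu)|+C(|\xi|+|\nu|)^{M+1}=o(S).
\end{equation*}
Here we used the equivalence of norms on polynomials of degree at most $M$ in $s$. Since $\Re P(\xi-i\nu)\geq(P(\xi)-k(2\nu))/2$ by \eqref{eq:Vertical}, the claim holds for $\xi$ near $0$. For the remaining $\xi$, $|\widehat\phi(\xi_0+\xi)|$ is bounded away from $1$, and the claim follows by decreasing $r$ and $c$.

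The Fourier series of $e^{(x-nv)\cdot\nu}\phi^{(n)}(x)$ is $\widehat\phi(\cdot-i\nu)^ne^{-nv\cdot\nu}$. Hence, for $|\nu|\leq r$, \eqref{eq:DiscreteKey} gives
\begin{equation*}
e^{(x-nv)\cdot\nu}|\phi^{(n)}(x)|\leq Cn^{-\mu_\infty}e^{nk(2\nu)}\quad\mbox{and}\quad\sum_xe^{2(x-nv)\cdot\nu}|\phi^{(n)}(x)|^2\leq Cn^{-\mu_\infty}e^{2nk(2\nu)}.
\end{equation*}
On the support of $\phi^{(n)}$, the point $w=(x-nv)/n$ is bounded. Since $k^\#$ is locally bounded, $k$ grows faster than linearly, so $w\cdot\nu/2-k(\nu)$ has a maximizer $\nu_w$ in a fixed ball. Take $\nu=\theta\nu_w/2$, with $\theta\in(0,1)$ fixed and so small that $|\nu|\leq r$. By convexity and Item 1 of Theorem \ref{thm:Main},
\begin{equation*}
w\cdot\nu-k(2\nu)\geq\theta k^\#(w/2)\geq ck^\#(w).
\end{equation*}
This proves the pointwise bound.

The upper bound on $\|\phi^{(n)}\|_1$ follows from the weighted $\ell^2$ estimate as in the proof of Theorem \ref{thm:Main}. Indeed, $|\nu|\leq C\|\nu\|_{1/n}$, so a small ball of this norm lies in $\{|\nu|\leq r\}$. Also $\|x\|_{1/n}^*\leq C|x|$, so the lattice sum of $e^{-c\|x-nv\|^*_{1/n}}$ is comparable to its integral.

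For the lower bounds, let $\sigma_n$ have mass $\widehat\phi(\xi_0)^{-n}e^{ix\cdot\xi_0}\phi^{(n)}(x)$ at each point $x-nv$. Then $|\widehat\sigma_n|\leq1$, and $\widehat\sigma_n=e^{-nP+nR}$ near $0$. By \eqref{eq:Rescaled}, $\widehat\sigma_n\circ T_n\to e^{-p}$ pointwise. Now apply Lemma \ref{lem:Test}, noting that $\|\phi^{(n)}\|_1\geq1$ for all $n$.
\end{proof}

One calls $\phi$ \textit{stable} if $\sup_n\|\phi^{(n)}\|_1<\infty$. This is the maximum-norm stability of the associated difference scheme. The next theorem assumes nothing about $G$ or $\Omega$; in particular, $\Omega$ may be infinite.

\begin{theorem}\label{thm:Stability}
Let $\phi:\Z^d\to\mathbb{C}$ be finitely supported with $\max|\widehat\phi|=1$. Then $\phi$ is stable if and only if, for each $\xi_0\in\Omega$, the function $G$ of \eqref{eq:Expansion} satisfies
\begin{equation}\label{eq:Criterion}
|G(\xi+\xi')|\leq C\left(\Re G(\xi)+\Re G(\xi')\right)
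\end{equation}
for some $C$ and all real $\xi,\xi'$ near $0$. If $\phi$ is not stable, then $\|\phi^{(n)}\|_1\to\infty$.
\end{theorem}

\begin{remark}
For $d=1$, \eqref{eq:Criterion} says that $G\equiv0$ or that the leading term of $G$ has even degree and a coefficient with positive real part. This is Thom\'ee's condition. By \eqref{eq:Triangle}, it also holds at the points of positive homogeneous type of \cite{RSC17}. For \eqref{eq:Model} it fails at $\xi=(-s^2,s)$ and $\xi'=(-s^2,-s)$, where $P(\xi)=P(\xi')=s^8$ and $P(\xi+\xi')\geq4s^4$. The proof of necessity below follows the tradition of \cite{BH53,Ho60,BTW75} in passing to a limit of rescaled multipliers. Our rescaling follows a pair of analytic curves.
\end{remark}

\begin{proof}[Proof of necessity]
Suppose that \eqref{eq:Criterion} fails at $\xi_0$ and that $\|\phi^{(n)}\|_1$ is bounded along a subsequence. The origin then lies in the closure of the semianalytic set
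\begin{equation*}
\{(\xi,\xi',\epsilon):\epsilon>0,\ \epsilon^2|G(\xi+\xi')|^2>(\Re G(\xi)+\Re G(\xi'))^2\}.
\end{equation*}
By the curve selection lemma \cite{Lo65}, there is a real-analytic curve $(\gamma_1(r),\gamma_2(r),\epsilon(r))$ which equals $0$ at $r=0$ and lies in this set for small $r>0$. Thus $G(\gamma_1(r)+\gamma_2(r))$ vanishes to some finite order $M$ at $r=0$, while $\Re G(\gamma_l(r))=O(r^{M+1})$ for $l=1,2$. Both facts survive truncation, so we may assume that $\gamma_l(r)=\sum_{j=1}^Mr^jv_{l,j}$.

Define linear maps $A_\lambda:\R^{2M}\to\R^d$ and curves $c_1,c_2$ in $\R^{2M}$ by
\begin{equation*}
A_\lambda w=\sum_{l,j}\lambda^jw_{l,j}v_{l,j},\qquad c_1(r)=(r,\dots,r^M,0,\dots,0),\qquad c_2(r)=(0,\dots,0,r,\dots,r^M).
\end{equation*}
Then $A_\lambda c_l(r)=\gamma_l(\lambda r)$. Expand $G(A_\lambda w)=\sum_j\lambda^jq_j(w)$. Each $q_j$ is a polynomial with no constant or linear term, and $q_M(1,\dots,1)\neq0$. Let $q=q_{j_0}$ be the first non-zero one, so that $1\leq j_0\leq M$. As $\lambda\to0$, we have $\lambda^{-j_0}G\circ A_\lambda\to q$ locally uniformly. Since $j_0<M+1$, it follows that
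\begin{equation}\label{eq:OnCurves}
\Re q(c_l(r))=0\qquad\mbox{for }r\in\R,\ l=1,2.
\end{equation}

Take $\lambda=n^{-1/j_0}$. The function $w\mapsto\widehat\phi(\xi_0+A_\lambda w)^n\widehat\phi(\xi_0)^{-n}e^{-inv\cdot A_\lambda w}$ is the Fourier transform of a measure of total variation at most $\|\phi^{(n)}\|_1$. It tends to $e^{-q}$ locally uniformly as $n\to\infty$. By weak-$*$ compactness, $e^{-q}$ is the Fourier transform of a finite measure. In particular, it is uniformly continuous.

For all sufficiently small $w$, uniform continuity and \eqref{eq:OnCurves} show that the polynomial $h(r)=q(c_l(r)+w)-q(c_l(r))$ satisfies $|e^{-h(r)}-1|\leq1/2$ on $\R$. The set $\{\tau\in\mathbb{C}:|e^{-\tau}-1|\leq1/2\}$ has bounded components, so $h$ is bounded. It is therefore constant, and equal to $h(0)=q(w)$. Differentiating in $w$ shows that every $c_l(r)$ is a period of $\nabla q$. The periods of a polynomial map form a linear subspace, and the points $c_l(r)$ span $\R^{2M}$. Hence $\nabla q\equiv\nabla q(0)=0$ and $q=0$, a contradiction.
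\end{proof}

\begin{proof}[Proof of sufficiency]
Fix $\xi_0\in\Omega$ and write $G=\sum_{j\geq2}G_j$, with $G_j$ homogeneous of degree $j$. By Hilbert's basis theorem there is $M\geq2$ such that each $G_j$ with $j>M$ is a combination of $G_2,\dots,G_M$ with homogeneous coefficients of positive degree. In the local ring of convergent power series, let $\mathfrak m$ be the maximal ideal and $\mathfrak a=(G_2,\dots,G_M)$. The tail $\sum_{j>M}G_j$ lies in $\mathfrak{ma}+\mathfrak m^l$ for every $l$. By Krull's intersection theorem, it lies in $\mathfrak{ma}$. With $S=\sum_{j=2}^M|G_j|$, we obtain
\begin{equation}\label{eq:Tail}
\Big|G(w)-\sum_{j=2}^MG_j(w)\Big|\leq C|w|S(w)\qquad\mbox{and}\qquad|G(w)|\leq2S(w)
\end{equation}
for $w$ near $0$ in $\mathbb{C}^d$.

Iterating \eqref{eq:Criterion} gives $|G(l\xi)|\leq C\Re G(\xi)$ for $l=1,\dots,M$ and small real $\xi$. By \eqref{eq:Tail}, the polynomial $l\mapsto\sum_{j=2}^Ml^jG_j(\xi)$ is at most $C\Re G(\xi)+C|\xi|S(\xi)$ in modulus at $l=0,\dots,M$. Interpolation gives the same bound for $S(\xi)$. Hence, for small real arguments,
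\begin{equation}\label{eq:S}
S\asymp\Re G\qquad\mbox{and}\qquad S(\xi_1+\dots+\xi_d)\leq C\left(S(\xi_1)+\dots+S(\xi_d)\right),
\end{equation}
where the second estimate uses \eqref{eq:Criterion} again.

Fix $r>0$ so small that \eqref{eq:Tail} and \eqref{eq:S} hold on the ball of radius $2dr$, and so that $r<\pi$. Let $K_n=\{\xi\in\R^d:|\xi|\leq r,\ nS(\xi)\leq1\}$. Among matrices whose columns lie in $K_n$, choose $A_n$ with the largest $|\det A_n|$. Then $\|A_n\|\leq\sqrt d\,r$, and Cramer's rule gives $K_n\subseteq A_n[-1,1]^d$.

By \eqref{eq:S}, $nS(A_nw)\leq C$ on $[-1,1]^d$. So the polynomials $nG_j\circ A_n$, $j\leq M$, have coefficients bounded uniformly in $n$. By \eqref{eq:Tail} and Cauchy's estimates, each derivative of $nG\circ A_n$ is $O((1+|w|)^M)$ on the set $\{|A_nw|\leq r\}$, uniformly in $n$. If $w$ is in this set and $|w|_\infty\geq2$, then $w'=2w/|w|_\infty$ has $|A_nw'|\leq r$ and $A_nw'\notin K_n$. Thus $nS(A_nw')>1$. Since $S(\lambda\xi)\geq\lambda^2S(\xi)$ for $\lambda\geq1$, we conclude that $n\Re G(A_nw)\geq c|w|_\infty^2$.

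It follows that, for any smooth $\chi$ supported in $\{|\xi|<r\}$, the functions $(\chi e^{-nG})\circ A_n$ form a bounded set of Schwartz functions. The $L^1$ norm of an inverse Fourier transform is unchanged by affine substitutions and modulations. So the inverse Fourier transforms $f_n$ of $\chi(\cdot-\xi_0)\widehat\phi^{\,n}$ are bounded in $L^1(\R^d)$. We have $f_n=f_n*\psi$ for a fixed Schwartz function $\psi$, and therefore $\sum_{x\in\Z^d}|f_n(x)|\leq C\|f_n\|_1\leq C$. The numbers $f_n(x)$ are the Fourier coefficients of $\chi(\cdot-\xi_0)\widehat\phi^{\,n}$ on $\mathbb{T}^d$.

Finally, cover the compact set $\Omega$ by finitely many such balls, and take a smooth partition of unity subordinate to these balls and $\mathbb{T}^d\setminus\Omega$. On the support of the last piece, $|\widehat\phi|$ is bounded away from $1$. The product of that piece with $\widehat\phi^{\,n}$ tends to $0$ in $C^{d+1}(\mathbb{T}^d)$, so its Fourier coefficients tend to $0$ in $\ell^1$. Adding the pieces proves stability.
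\end{proof}

\section{Discussion}

\subsection{The sense in which the estimates are sharp}

The rate $k^\#$ is optimal among convex rates, but \eqref{eq:ModelBound} has no matching pointwise lower bound. For $t\geq1$ its right side has integral of order $t^{1/4}$, whereas $\|H_P^t\|_1\asymp t^{1/8}$. The difference reflects the oscillation in \eqref{eq:Oscillatory}. We have not determined the exact pointwise size of the kernel.

\subsection{Future Directions}

When $Q$ is not separated, Theorem \ref{thm:Main} places the growth of $\|H_P^t\|_1$ between $t^{\dmax/2}$ and $t^{\dsum/2}$. We expect the true rate to depend on the minors of the Hessian of $y\cdot t^DQ$. Similarly, Theorem \ref{thm:Stability} gives no rate of growth for a general unstable $\phi$. Operators with variable coefficients are not treated here.

\appendix
\section{Technical Estimates}\label{sec:Technical}

The following lemma is a simultaneous version of the reduction of a positive homogeneous polynomial to semi-elliptic form \cite{RSC17,ARV26}.

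\begin{lemma}\label{lem:Normal}
Let $P$ be admissible with $P_1$, $P_2$ and $Q$ polynomial. Then the matrices $E_l$ and $F_l$ of Definition \ref{def:Admissible}, and bases of $\R^a$ and $\R^b$, can be chosen so that all four matrices are diagonal, $D_i\geq0$ for all $i$, and \eqref{eq:Adapted} holds.
\end{lemma}

\begin{proof}
For a real matrix $A$, let $A_h$ act on each complex generalized eigenspace of $A$ as the real part of the eigenvalue. This matrix is a real polynomial in $A$ and is diagonalizable over $\R$. The identity $Q(t^F\zeta)=t^EQ(\zeta)$ says that $Q$ is annihilated by the operator
\begin{equation*}
\mathcal D_{E,F}:Q\mapsto Q'(\zeta)F\zeta-EQ(\zeta),
\end{equation*}
which acts on polynomial maps of bounded degree. Use complex coordinates adapted to the generalized eigenspaces of $E$ and $F$. Each monomial map is then a generalized eigenvector of $\mathcal D_{E,F}$. It is also an eigenvector of $\mathcal D_{E_h,F_h}$, with the real part of the same eigenvalue. Hence $\mathcal D_{E_h,F_h}Q=0$. The same reasoning applies to the identity $\nabla P_l(\eta)\cdot E_l\eta=P_l(\eta)$. We may therefore replace all four matrices $A$ by $A_h$. The new $E_1$ and $E_2$ commute. The eigenvalues of their difference are the real parts of those of the original difference, which are non-negative by Definition \ref{def:Admissible}. Diagonalize $E_1$ and $E_2$ together.

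We next show that $F_1$ and $F_2$ commute. Let $\mathfrak g$ be the linear space of those $F$ for which $\mathcal D_{E,F}Q=0$ for some $E\in\operatorname{span}\{E_1,E_2\}$. Let $\mathfrak k\subseteq\mathfrak g$ consist of those for which $E=0$. If $\mathcal D_{E,F}Q=0$ with $F\in\mathfrak g$, then $t^{F_1}Ft^{-F_1}$ satisfies the same equation, because $E$ commutes with $E_1$. Differentiating in $t$ gives $[F_1,\mathfrak g]\subseteq\mathfrak k$. The map $[F_1,\cdot\,]$ is diagonalizable over $\R$, and so is its restriction to $\mathfrak g$. An eigenvector $X\in\mathfrak g$ with non-zero eigenvalue would be a nilpotent element of $\mathfrak k$. Then $Q$ would be constant along the polynomial curves $\tau\mapsto e^{\tau X}\zeta$. Since $Q$ is proper, these curves are constant, so $X=0$. Thus $[F_1,\mathfrak g]=0$, and in particular $[F_1,F_2]=0$.

Finally, let $V_\delta$ be the left side of \eqref{eq:Adapted}. These subspaces increase with $\delta$. They are invariant under $F_1$ and $F_2$, because $N_i(t^{F_l}\zeta)=t^{e_{l,i}}N_i(\zeta)$. So there is a basis of joint eigenvectors such that each $V_\delta$ is spanned by some of its members. The $j$th member lies in $V_\delta$ exactly when $\delta_j\leq\delta$, which gives \eqref{eq:Adapted}.
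\end{proof}

\begin{lemma}\label{lem:Fields}
Let $\mathcal P$ be a compact set of real polynomials of bounded degree in $(u,\zeta)\in\R^a\times\R^b$. Suppose that each $p\in\mathcal P$ has $p(0)=0$, and that the sets $\{p\leq1\}$ lie in a fixed ball. Consider vector fields $X=w(\zeta)\cdot\nabla_u+\beta\cdot\nabla_\zeta$, where $\beta\in\R^b$ and $w$ is a polynomial map of bounded degree. Then, for any norm on the space of these fields,
\begin{equation*}
\sup_{\{p\leq1\}}|Xp|\asymp\|X\|
\end{equation*}
uniformly for $p\in\mathcal P$.
\end{lemma}

\begin{proof}
The upper bound is clear. The sets $\{p\leq1\}$ contain a common ball about $0$. If the lower bound failed, compactness would give $p\in\mathcal P$ and $X\neq0$ with $Xp=0$ on this ball, and hence everywhere. The integral curves of $X$ are polynomial, and $p$ is constant along them. Those starting in the ball are therefore bounded, hence constant. So $X$ vanishes on the ball, a contradiction.
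\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Norm}]
Let $s\leq1$ and write $\xi=T_{1/s}(u,\zeta)$. By \eqref{eq:Rescaled}, $P(\xi)=sp_s(u,\zeta)$, where $p_s=P_1(u)+P_2(s^Du-Q(\zeta))$. The polynomials $P_1(u)+P_2(Au-Q(\zeta))$ with $\|A\|\leq1$ satisfy the hypotheses of Lemma \ref{lem:Fields}, since $P_1$, $P_2$ and $Q$ are proper. Using $N'(s^{F_2}\zeta)s^{F_2}=s^{E_2}N'(\zeta)$, we find that $\nu\cdot\nabla_\xi$ becomes
\begin{equation*}
X=\left(\alpha'+s^{-D}N'(\zeta)\beta'\right)\cdot\nabla_u+\beta'\cdot\nabla_\zeta,\qquad\alpha'=s^{-E_1}(\alpha+L\beta),\quad\beta'=s^{-F_2}\beta.
\end{equation*}
Since $N'(0)=0$, Lemma \ref{lem:Fields} gives
\begin{equation}\label{eq:FieldNorm}
s^{-1}\sup_{\{P\leq s\}}|\nu\cdot\nabla P|=\sup_{\{p_s\leq1\}}|Xp_s|\asymp|\alpha'|+|\beta'|+\sum_is^{-D_i}\|\beta'\cdot\nabla N_i\|,
\end{equation}
where $\|\cdot\|$ is a fixed norm on polynomials. By the definition of $\delta_j$, the right side is at most a constant times $\sum_i|\alpha_i'|+\sum_js^{-\delta_j}|\beta'_j|=\|\nu\|_s$.

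For the reverse inequality, it remains to bound the terms with $\delta_j>0$. By \eqref{eq:Adapted} with $\delta$ slightly below $\delta_j$, the coordinate $\beta_j'$ vanishes whenever $\beta'\cdot\nabla N_i\equiv0$ for all $i$ with $D_i\geq\delta_j$. Hence
\begin{equation*}
s^{-\delta_j}|\beta_j'|\leq Cs^{-\delta_j}\sum_{D_i\geq\delta_j}\|\beta'\cdot\nabla N_i\|\leq C\sum_is^{-D_i}\|\beta'\cdot\nabla N_i\|.
\end{equation*}
So the right side of \eqref{eq:FieldNorm} is comparable to $\|\nu\|_s$.

For $s>1$, write $\xi=(s^{E_2}u,s^{F_1}\zeta)$. Then $P(\xi)/s=P_1(s^{-D}u+Q(\zeta))+P_2(u)$, and $\nu\cdot\nabla_\xi$ becomes the constant field $(s^{-E_2}\alpha,s^{-F_1}\beta)$. Apply Lemma \ref{lem:Fields} to the polynomials $P_1(Au+Q(\zeta))+P_2(u)$ with $\|A\|\leq1$.
\end{proof}

\end{document}
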